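\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\title{Global stability and chaos in hierarchical\\ size-structured forest models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider the general model of one-sided competition for light, in which the growth, death and reproduction rates of a tree depend on its size and on the shade cast by larger trees. Herrera and Trofimchuk proved global stability when mortality is constant, growth depends only on shade and fertility only on size. We prove it with all three rates depending on both variables, provided that shade is the number of larger trees, shade is harmful and size is an advantage. We then show that stability can fail completely if the original model is given either a U-shaped mortality or crowns that increase with size. In both cases every dissipative vector field, in any dimension, is realized up to an arbitrarily small error on an open set of initial data, although the positive equilibrium is unique. In particular, competition that only slows the growth of smaller trees can generate chaos.
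\end{abstract}

\section{Introduction and main results}

In a forest, a tree is shaded by the larger trees and is unaffected by the smaller ones. If $u(x,t)$ is the density of trees of size $x\ge0$, this hierarchy leads to the system
\begin{equation}\label{PDE}
\begin{gathered}
u_t+(g(x,E)u)_x+\mu(x,E)u=0,\qquad g(0,N(t))u(0,t)=b(t):=\int_0^\infty\beta(x,E)u\,dx,\\
E(x,t)=\int_x^\infty\kappa(y)u(y,t)\,dy,\qquad N(t)=E(0,t).
\end{gathered}
\end{equation}
Here $g,\mu,\beta$ are the growth, death and reproduction rates, and $\kappa$ is the shade cast by one tree. The basic question is whether such competition drives the forest to a steady state.

When $\mu$ and $\beta$ do not depend on size, the total population obeys an ordinary differential equation, and the question can be answered \cite{CS,Cu}. This reduction fails for rates depending on both $x$ and $E$, as Farkas and Hagen point out in \cite{FH}. For such rates there are existence theorems \cite{ADH,AI} and sufficient conditions for the stability of the linearized problem \cite{FH}.

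Barril, Calsina, Diekmann and Farkas \cite{BCDF} singled out the case
\begin{equation}\label{B}
g=g(E)\ \text{decreasing},\qquad \beta=\beta(x)\ \text{non-decreasing},\qquad \mu\equiv\text{const},\qquad \kappa\equiv1.
\end{equation}
They rewrote it as an explicit renewal equation and proved local stability for a family of functions $\beta$. Herrera and Trofimchuk \cite{HT1} then established global stability under (\ref{B}). In \cite{HT2} they settled local stability for non-monotone $\beta$ and conjectured that typical solutions still converge. All three papers use the explicit formula for individual growth available in that model. Our aim is to determine what happens in (\ref{PDE}) without it. We always assume

\medskip\noindent{\bf (H)} The functions $g,\mu,\kappa$ are Lipschitz with constant $L$, and $g$ is $C^1$ and non-increasing in $E$. Moreover, $0<g\le\bar g$, $0<\kappa\le L$, $0<\mu_0\le\mu\le L(1+E)$, $0\le\beta\le L(1+x)$, and
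$$|\beta(x,E)-\beta(x',E')|\le L\big(|x-x'|+(1+x)|E-E'|\big).$$

\noindent Without the monotonicity of $g$, Dirac masses may form \cite{AI}. The phase space $\X$ is the cone of non-negative functions with finite norm $\|u\|=\int_0^\infty(1+x)|u|\,dx$. We write $|\cdot|_1$, $|\cdot|_\infty$ for the usual norms and $a_\pm=\max\{\pm a,0\}$.

As in \cite{Kr}, solutions are defined along characteristics. Label a cohort by its birth time $\xi\ge0$. The trees of initial size $x$ receive the label $\xi=-x$, and we set $b(\xi)=u_0(-\xi)$ for $\xi<0$. The size $X$, survival probability $S$ and shade $Y$ of the cohort $\xi$ at time $t\ge\xi_+$ satisfy
\begin{equation}\label{C}
\begin{aligned}
X(\xi,t)&=\xi_-+\int_{\xi_+}^tg(X,Y)\,dt',& S(\xi,t)&=\exp\Big(-\int_{\xi_+}^t\mu(X,Y)\,dt'\Big),\\
Y(\xi,t)&=\int_{-\infty}^\xi\kappa(X)\,bS\,d\xi',& b(t)&=\int_{-\infty}^t\beta(X,Y)\,bS\,d\xi'.
\end{aligned}
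\end{equation}

\begin{proposition}\label{P1}
Assume {\bf(H)}. For each $u_0\in\X$, system (\ref{C}) has a unique global solution with $X,S$ continuous and $b\ge0$ continuous on $\R_+$. The map $X(\cdot,t)$ is a decreasing homeomorphism of $(-\infty,t]$ onto $\R_+$. It carries $bS\,d\xi$ to a measure with density $u(\cdot,t)\in\X$, which solves (\ref{PDE}) weakly and satisfies $E(X,t)=Y$. The function $N$ depends continuously on $u_0$, uniformly on bounded time intervals.
\end{proposition}

Our first theorem concerns forests in which size is an advantage and shade is harmful:

\medskip\noindent{\bf (M)} $\kappa\equiv1$; $\beta$ is non-decreasing in $x$ and non-increasing in $E$; $\mu$ is non-increasing in $x$ and non-decreasing in $E$.

\medskip\noindent No monotonicity of $g$ in $x$ is required. By Lemma \ref{L6} below, for each $n>0$ the first equation in (\ref{PDE}) has a unique stationary solution with $N=n$. Let $V_n(x)$ be the corresponding function $E$, let $V_0=0$, and define the reproduction number
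\begin{equation}\label{R}
R(n)=\int_0^\infty\frac{\beta}{g}(x,V_n(x))\exp\Big(-\int_0^x\frac{\mu}{g}(y,V_n(y))\,dy\Big)dx .
\end{equation}
This function is continuous and non-increasing. The positive equilibria correspond to the positive roots of $R(n)=1$.

\begin{thm}\label{T2}
Assume {\bf(H)}, {\bf(M)}, and that $R(n)=1$ has at most one root $n\ge0$.
\begin{itemize}
\item[(a)] If $R(0)>1>R(+\infty)$, there is a unique positive equilibrium $u_*$, with shade $E_*$ and birth rate $b_*$. Every non-zero solution satisfies $\|u(\cdot,t)-u_*\|\to0$ and $b(t)\to b_*$. The equilibrium is stable in the following sense:
$$\sup_{t\ge0}\big(|b(t)-b_*|+|E(\cdot,t)-E_*|_\infty+|E(\cdot,t)-E_*|_1\big)\to0\quad\text{as }\|u_0-u_*\|\to0 .$$
\item[(b)] If $R(0)>1$ and $R(+\infty)\ge1$, then $N(t)\to+\infty$ for every non-zero solution.
\item[(c)] If $R(0)\le1$, then $\|u(\cdot,t)\|\to0$ for every solution.
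\end{itemize}
\end{thm}

The condition on the roots is also imposed in \cite{HT1}. It holds automatically in each of the following cases: $\mu$ is strictly increasing in $E$; $\beta$ is strictly decreasing in $E$ where it is positive; $g$ is strictly decreasing in $E$ and $\beta$ is strictly increasing in $x$. In case (\ref{B}) with smooth $g$, Theorem \ref{T2} gives the trichotomy of \cite[Theorem 4]{HT1}. We know of no earlier global convergence theorem for (\ref{PDE}) in which the three rates depend on both variables.

It is natural to ask whether hierarchy alone is responsible for this stability. Two features of real forests violate {\bf(M)}. Mortality is often highest among the smallest and the largest trees \cite{CA}, and large trees cast more shade. Accordingly, consider models satisfying {\bf(H)} with smooth coefficients, in which $g=g(E)$ decreases strictly to $0$, $\beta=\beta(x)$ is bounded and non-decreasing, and either
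\begin{itemize}
\item[(i)] $\kappa\equiv1$ and $\mu=\mu(x)$ is U-shaped (first non-increasing, then non-decreasing), or
\item[(ii)] $\mu$ is constant and $\kappa$ is non-decreasing.
\end{itemize}
Each class relaxes just one condition in (\ref{B}). Both turn out to contain all finite-dimensional dynamics.

\begin{thm}\label{T3}
Let $F$ be a Lipschitz vector field on the closed unit ball $\mathbb B\subset\R^d$ with $F(z)\cdot z<0$ for $|z|=1$. Let $\Phi^\theta$ be its semiflow and let $\Delta>0$. Each of the classes (i), (ii) contains a model with exactly one positive equilibrium and with the following property.

There are $\tau>0$, an open set $\mathcal U\subset\X$, a continuous family $u^z\in\mathcal U$, $z\in\mathbb B$, and a Lipschitz map $Z:C[0,1]\to\mathbb B$ such that, for every $u_0\in\mathcal U$, the function $N$ is bounded and has no limit, and $\zeta(t)=Z(N(t+\cdot))$ satisfies
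$$|\zeta(t+\theta/\tau)-\Phi^\theta\zeta(t)|<\Delta\qquad\text{for all }t\ge0,\ \ 0\le\theta\le1/\Delta .$$
If $u_0=u^z$, then $|\zeta(0)-z|<\Delta$.
\end{thm}

In these solutions $N$ oscillates with period close to $1$, and the shape of the oscillation evolves slowly according to $F$. The realization is approximate, but it holds for all times. This is enough to produce exact solutions that follow any sequence of coin tosses.

\begin{cor}\label{C4}
Each of the classes (i), (ii) contains a model that is chaotic in the following sense. There are continuous observables $\mathsf c\in\mathbb C$ and $\mathsf p\in\R$ of the segment $N(t+\cdot)\in C[0,1]$ such that, for every sequence $\sigma_n\in\{-1,1\}$, some solution has these properties: $\mathsf c$ never vanishes; its continuous argument $\vartheta(t)$, with $|\vartheta(0)|<\pi$, grows to $+\infty$ at a linear rate; and $\sigma_n\mathsf p\ge1/4$ whenever $\vartheta(t)=2\pi n$, $n\ge1$.
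\end{cor}

The closest earlier result that we know is the Hopf bifurcation in Smith's juvenile--adult model \cite{Sm}, which Magal and Zhang applied to forests, see \cite{MZ}.

Several ideas in our proofs come from elsewhere. The rank variable and the comparison of extreme values with a scalar function appear in \cite{HT1}. What replaces the explicit formulas of that paper is a maximum principle for $E$ (Theorem \ref{T7}). Realization of vector fields as a route to complex dynamics goes back to Pol\'a\v cik \cite{Po}. We also use Amari's localized pulses \cite{Am}, the approximation of flows by neural networks \cite{FN}, Branicky's simulation of maps by flows \cite{Br}, and the stretching argument for topological horseshoes \cite{KY}.

Section 2 contains the maximum principle, and Section 3 derives Theorem \ref{T2} from it. Theorem \ref{T3} and Corollary \ref{C4} are proved in Section 4, and Proposition \ref{P1} in the Appendix.

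\section{Monotonicity of the tail distributions}

In this section and the next we assume {\bf(H)} and {\bf(M)}. A \emph{tail} is a function $V(x)=\int_x^\infty v$ with $v\in\X$. The size of the tree of rank $e>0$ is $V^{-1}(e)=\operatorname{meas}\{x:V(x)>e\}$. The death flux above $x$ and the birth rate are
$$D[V](x)=\int_x^\infty\mu(y,V)v\,dy=\int_0^{V(x)}\mu(V^{-1}(e),e)\,de,\qquad B[V]=\int_0^{V(0)}\beta(V^{-1}(e),e)\,de .$$
Writing $E=E(\cdot,t)$, we obtain from (\ref{C})
\begin{equation}\label{bal}
\partial_tY=-D[E](X),\qquad b=B[E],\qquad N'=B[E]-D[E](0).
\end{equation}

\begin{lem}\label{L5}
If $V,W$ are tails and $V-W$ attains its maximum $\delta\ge0$ at $x$, then $D[V](x)\ge D[W](x)+\mu_0\delta$.
\end{lem}
\begin{proof}
Since $V\le W+\delta$, we have $V^{-1}(e+\delta)\le W^{-1}(e)$. Hence, by {\bf(M)},
\[D[V](x)\ge\mu_0\delta+\int_0^{W(x)}\mu(V^{-1}(e+\delta),e+\delta)\,de\ge\mu_0\delta+D[W](x).\qedhere\]
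\end{proof}

The stationary solutions of the first equation in (\ref{PDE}) correspond to the $C^1$ tails with $-g(x,V)V'=D[V]$. We call these tails \emph{profiles}. Put $c=\mu_0/\bar g$.

\begin{lem}\label{L6}
For each $n>0$ there is a unique profile $V_n$ with $V_n(0)=n$. Moreover,
\begin{equation}\label{ord}
V_n(x)\le ne^{-cx},\qquad V_m\le V_n\le\frac nmV_m\quad\text{for }0<m\le n .
\end{equation}
The functions $R(n)=B[V_n]/D[V_n](0)$ and $r(n):=(B[V_n]-D[V_n](0))/n$ are non-increasing, and $R$ is continuous on $[0,\infty)$.
\end{lem}
\begin{proof}
Given a continuous $V:\R_+\to[0,n]$, put
$$j(x)=j_0\exp\Big(-\int_0^x\frac\mu g(y,V)\,dy\Big),\qquad v=\frac{j}{g(x,V)},$$
with $j_0$ chosen so that $\int v=n$. Let $\tilde V$ be the tail of $v$. Since $j(x)=\int_x^\infty\mu v$, we have
$$c\tilde V\le-\tilde V'\le L(1+n)n/g(x,n).$$
So $\tilde V\le ne^{-cx}$, and $V\mapsto\tilde V$ is a continuous map with relatively compact range for locally uniform convergence. The Schauder--Tychonoff theorem gives a fixed point, which is a profile.

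Next let $V,V^0$ be profiles and $W=\theta V^0$, where $\theta\ge1$ and $V(0)\le W(0)$. Monotonicity in $E$ gives
\begin{equation}\label{sup}
-g(x,W)W'\le\theta D[V^0]\le D[W].
\end{equation}
Suppose that $V-W$ has a positive maximum. It is attained at some $x>0$, where $V'=W'$. At this point $D[V]=-g(x,V)V'\le-g(x,W)W'\le D[W]$, contrary to Lemma \ref{L5}. Thus $V\le W$. This proves uniqueness and (\ref{ord}).

By (\ref{ord}), $V_n^{-1}(np)$ is non-increasing in $n$ for each $p\in(0,1)$. Therefore
$$\frac{B[V_n]}n=\int_0^1\beta(V_n^{-1}(np),np)\,dp\quad\text{and}\quad\frac{D[V_n](0)}n=\int_0^1\mu(V_n^{-1}(np),np)\,dp$$
are non-increasing and non-decreasing, respectively. Their ratio is (\ref{R}), because $D[V_n](0)=j_0$. Finally, $V_n$ is continuous in $n\ge0$ for the uniform norm, and the part of the integral (\ref{R}) beyond $x$ is $O((1+x)e^{-cx})$ uniformly in $n$. So $R$ is continuous.
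\end{proof}

If $R(m)=R(n)=1$ with $0<m<n$, each of the last two integrands is the same for $m$ as for $n$. This is impossible in the first two cases listed after Theorem \ref{T2}. In the third case it forces $V_n=(n/m)V_m$, which is impossible because the first inequality in (\ref{sup}) is then strict.

\begin{thm}\label{T7}
Let $n>0$, $0\le t_0\le t$ and $T=t-t_0$. If $N\le n$ on $[t_0,t]$, then
$$E(\cdot,t)-V_n\le\delta e^{-\mu_0T},\qquad\text{where }\delta=|(E(\cdot,t_0)-V_n)_+|_\infty .$$
If $N\ge n$ on $[t_0,t]$, then
$$V_n-E(\cdot,t)\le\delta e^{-\mu_0T},\qquad\text{where }\delta=|(V_n-E(\cdot,t_0))_+|_\infty .$$
\end{thm}
\begin{proof}
Suppose that $N\le n$, and fix $\lambda\in(0,\mu_0)$. Consider
$$f(\xi,t')=e^{\lambda(t'-t_0)}\big(Y-V_n(X)\big),\qquad \xi\le t',\quad t_0\le t'\le t.$$
We have $f\le\delta$ for $t'=t_0$, $f\le0$ for $\xi=t'$, and $f\to0$ uniformly as $\xi\to-\infty$. If $\sup f>\delta$, the supremum is thus attained at a point with $t'>\max\{t_0,\xi\}$, where $\partial_{t'}f\ge0$. The function $E(\cdot,t')-V_n$ then has its positive maximum at $X$. Since $g(X,Y)\le g(X,V_n(X))$, formula (\ref{bal}) and Lemma \ref{L5} give
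$$\partial_{t'}(Y-V_n(X))=-D[E](X)-g(X,Y)V_n'(X)\le-D[E](X)+D[V_n](X)\le-\mu_0(Y-V_n(X)).$$
Hence $\partial_{t'}f<0$, a contradiction. It remains to let $\lambda\to\mu_0$.

If $N\ge n$, apply the same argument to $-f$. At a positive maximum we now have $g(X,Y)\ge g(X,V_n(X))$, so $\partial_{t'}(V_n(X)-Y)\le D[E](X)-D[V_n](X)$, and Lemma \ref{L5} applies again.
\end{proof}

\begin{cor}\label{C8}
Let $a\ge0$. In the first case of Theorem \ref{T7}, at time $t$,
\begin{equation}\label{up}
\begin{aligned}
|(E-V_n)_+|_1&\le e^{-\mu_0T}\Big((\bar gT+a)\delta+\int_a^\infty E(x,t_0)\,dx\Big),\\
N'&\le nr(n)+\mu(0,n)(n-N)+2L|(E-V_n)_+|_1 .
\end{aligned}
\end{equation}
In the second case,
\begin{equation}\label{low}
\begin{aligned}
|(V_n-E)_+|_1&\le e^{-\mu_0T}\big((\bar gT+a)\delta+ne^{-ca}/c\big),\\
N'&\ge nr(n)-\mu(0,N)(N-n)-2L|(V_n-E)_+|_1 .
\end{aligned}
\end{equation}
\end{cor}
\begin{proof}
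Use Theorem \ref{T7} on $[0,\bar gT+a]$. Beyond this interval use (\ref{ord}) and the bound $E(x+\bar gT,t)\le e^{-\mu_0T}E(x,t_0)$, which follows from $g\le\bar g$ and $\mu\ge\mu_0$. This gives the integral estimates.

Next, $N'=\int_0^N(\beta-\mu)(E^{-1}(e),e)\,de$, and $nr(n)$ is the same expression for $V_n$. The function $(\beta-\mu)(x,e)$ is non-decreasing and $2L$-Lipschitz in $x$, and is at least $-\mu(0,e)$. Compare the two integrands on $[0,\min\{n,N\}]$ and use the identity $\int_0^\infty(V^{-1}-W^{-1})_+de=|(V-W)_+|_1$. On the remaining interval use the lower bound $-\mu(0,e)$.
\end{proof}

\section{Boundedness, persistence and convergence of solutions. Proof of Theorem \ref{T2}}

\begin{thm}\label{T9}
Let $n>0$ and $u_0\ne0$. If $R(n)<1$, then $\limsup_{t\to\infty}N(t)\le n$. If $R(n)>1$, then $\liminf_{t\to\infty}N(t)\ge n$.
\end{thm}
\begin{proof}
Let $R(n)<1$, that is, $r(n)<0$. If $N$ is unbounded, there are $t_j\to\infty$ with $n_j:=N(t_j)=\max_{[0,t_j]}N\to\infty$. Using (\ref{up}) with $t_0=a=0$ and $\delta\le N(0)$, we obtain the contradiction
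$$0\le N'(t_j)/n_j\le r(n_j)+o(1)\le r(n)+o(1).$$
So $\bar n=\limsup N$ is finite. Choose $t_j\to\infty$ with $N(t_j)\to\bar n$ and $N'(t_j)\to0$. For every $n'>\bar n$, estimate (\ref{up}) with a large fixed $t_0$ gives
$$0\le n'r(n')+\mu(0,n')(n'-\bar n).$$
If $\bar n>n$, then $n'r(n')\le nr(n)<0$, and we reach a contradiction as $n'\downarrow\bar n$.

Now let $r(n)>0$. We have $N>0$, since $N'\ge-\mu(0,N)N$. If $\underline n=\liminf N=0$, there are $t_j\to\infty$ with $n_j:=N(t_j)=\min_{[0,t_j]}N\to0$. Using (\ref{low}) with $t_0=a=0$ and $\delta\le n_j$, we get for large $j$
$$0\ge N'(t_j)/n_j\ge r(n)-2Le^{-\mu_0t_j}(\bar gt_j+1/c)>0,$$
which is absurd. If $0<\underline n<n$, choose $t_j\to\infty$ with $N(t_j)\to\underline n$ and $N'(t_j)\to0$. For $0<n'<\underline n$, estimate (\ref{low}) gives $0\ge n'r(n)-\mu(0,\underline n)(\underline n-n')$. This fails as $n'\uparrow\underline n$.
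\end{proof}

\noindent{\bf Proof of Theorem \ref{T2}.}
In case (b) we have $R>1$ everywhere, so $N\to\infty$ by Theorem \ref{T9}. In case (c) we have $R<1$ on $(0,\infty)$, so $N\to0$. Then (\ref{ord}) and (\ref{up}) give $\|u\|=N+|E|_1\to0$.

In case (a), let $n_*$ be the root of $R=1$, so that $E_*=V_{n_*}$. Theorem \ref{T9} gives $N\to n_*$. Apply Theorem \ref{T7} and Corollary \ref{C8} with $n$ slightly above and slightly below $n_*$. In view of (\ref{ord}), $E\to E_*$ uniformly and in $L^1$. Then $b\to b_*$, because any two tails satisfy
\begin{equation}\label{Lip}
|B[V]-B[W]|\le L|V-W|_1+L|V(0)-W(0)| .
\end{equation}

We turn to the densities. For $\xi>0$ the derivative $\partial_\xi Y=bS$ is continuous. Hence $\Xi=-\partial_\xi X$ exists, and
$$\partial_t\Xi=g_x(X,Y)\Xi-g_E(X,Y)bS,\qquad\Xi(\xi,\xi)=g(0,N(\xi)),\qquad u(X,t)=bS/\Xi .$$
Recall that $Y=E(X,t)$. By continuous dependence for ordinary differential equations, $X,Y,S,\Xi$ converge to their equilibrium counterparts as $\xi\to\infty$, locally uniformly in the age $t-\xi$. So $u(\cdot,t)\to u_*$ locally uniformly. Since also $\|u\|=N+|E|_1\to\|u_*\|$, Scheff\'e's lemma gives $\|u-u_*\|\to0$.

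For stability, fix $0<n_1<n_*<n_2$, so that $r(n_1)>0>r(n_2)$. Both $|E(\cdot,0)-E_*|_\infty$ and $|E(\cdot,0)-E_*|_1$ are at most $\|u_0-u_*\|$. In (\ref{up}) and (\ref{low}) take $t_0=0$, then $a$ large, and then $\|u_0-u_*\|$ small. As long as $n_1\le N\le n_2$, the functions $(E-V_{n_2})_+$ and $(V_{n_1}-E)_+$ are then as small as we wish in both norms, uniformly in time. Consequently $N'<0$ at a first contact with $n_2$, and $N'>0$ at a first contact with $n_1$. So no contact occurs. Letting $n_1,n_2\to n_*$ and using (\ref{ord}) and (\ref{Lip}) completes the proof. \qed

\section{Modulated cohort cycles. Proofs of Theorem \ref{T3} and Corollary \ref{C4}}

The construction has three steps. Lemma \ref{L10} shows that forests of either class approximate a scalar convolution equation. Lemma \ref{L11} tunes the fertility so that the linear part of this equation acts as a prescribed periodic filter with slowly fading memory. Lemma \ref{L12} chooses the filter that realizes $F$.

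For $s\in(1/2,1)$ we write $A=s^{-1}\mathbf 1_{[0,s]}$. An \emph{admissible kernel} is a smooth probability density with compact support in $(2,\infty)$.

\begin{lem}\label{L10}
Let $k$ be an admissible kernel, $s\in(1/2,1)$ and $C_*,\eta>0$. Let $\phi$ be smooth, non-decreasing, zero near $-\infty$ and constant near $+\infty$, with $\phi(0)>0$. Each of the classes (i), (ii) contains a model with exactly one positive equilibrium for which there are $\epsilon\in(0,1/C_*)$, $\bar N,\varrho>0$ and $\ell\in\X$ with the following property.

Let $y$ be measurable on $(-\infty,0)$ with $|y|\le C_*$, and let $u_0\in\X$ be within distance $\varrho$ of $\ell(x)(1+\epsilon y(-x))$. Then $y$ has an extension to $\R$, continuous on $[0,\infty)$, such that
\begin{equation}\label{red}
|y-k*y+\phi(A*y)-\phi(0)|\le\eta,\qquad\Big|\frac{N-\bar N}{\epsilon\bar N}-A*y\Big|\le\eta
\end{equation}
at every $t\ge0$ for which $|y|\le C_*$ on $(-\infty,t)$.
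\end{lem}
\begin{proof}
The idea is to make mortality so high in a seedling layer $[0,\omega]$ that a slight delay in crossing it changes survival appreciably.

\emph{The coefficients.} Let $\epsilon$ be small and $\nu=\epsilon^{-2}$. All functions below are smooth.

In class (i), put $\omega=e^{-2/\epsilon}$, $\bar N=se^{-1/\epsilon}$ and $\mu=\mu_1+\mu_2$. Here $\mu_1$ is non-increasing, vanishes on $[\omega,\infty)$ and has integral $1/\epsilon$. The function $\mu_2$ is non-decreasing, equals $\epsilon^2$ on $[0,\omega+s]$ and equals $\nu$ on $[\omega+s+\epsilon^2,\infty)$.

In class (ii), put $\omega=\epsilon^{1/2}$, $\bar N=s$ and $\mu\equiv\nu$. Take a non-decreasing $\kappa\le e^{\nu x}$ that equals $\epsilon^2$ on $[0,\omega]$, equals $e^{\nu x}$ on $[\omega+\epsilon^2,\omega+s]$ and is constant on $[\omega+s+\epsilon^2,\infty)$.

In both classes set $\ell(x)=\exp(-\int_0^x\mu)$ and $m=\int_0^\omega\mu\in[1/\epsilon,\nu]$. The function $\tilde A=\kappa\ell/\bar N$ satisfies
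\begin{equation}\label{wt}
\begin{gathered}
\tilde A=O(\epsilon^2/\omega)\ \text{ on }[0,\omega],\qquad \tilde A=1/s+O(\epsilon^2)\ \text{ on }[\omega+\epsilon^2,\omega+s],\\
\tilde A=O\big(\min\{1,e^{-\nu(x-\omega-s)}\}\big)\ \text{ on }[\omega,\infty).
\end{gathered}
\end{equation}
Here and below the implied constants depend only on $k,s,\phi,C_*$. With $\hat N=4\nu\sup\kappa$, define
$$\frac1{g(E)}=1+\frac\epsilon m\,\phi\Big(\frac{E-\bar N}{\epsilon\bar N}\Big)+\epsilon^4\frac E{\hat N},\qquad\beta(x)=e^{\epsilon\phi(0)}\int_0^x\frac{\nu k}{\ell}\,dx'.$$
The model belongs to the required class. Since $\mu=\nu$ on $[2,\infty)$,
\begin{equation}\label{bl}
e^{-\epsilon\phi(0)}\beta(x)\ell(x)=\int_0^x\nu e^{-\nu(x-x')}k(x')\,dx'=k(x)+O(\epsilon^2e^{-x}).
\end{equation}

\emph{The estimates.} Choose $\varrho\le1$ with $\varrho\sup\kappa\le\epsilon^2\bar N$ and $\varrho\sup\beta\le\epsilon^2$. In the integrals (\ref{C}) for $Y/\bar N$ and $b$ we may then replace $b(\xi)$, $\xi<0$, by $\ell(-\xi)(1+\epsilon y(\xi))$, with an error at most $\epsilon^2$. We do so from now on. For $\xi\ge0$ define
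$$\Theta(\xi)=\frac1m\int_0^\omega\mu(x)\,\phi\Big(\frac{Y-\bar N}{\epsilon\bar N}\Big)dx,\qquad1+\epsilon y(\xi)=b(\xi)e^{-\epsilon\Theta(\xi)},$$
where $Y$ is the shade of the cohort $\xi$ when its size is $x$. These functions are continuous, and $0\le\Theta\le\sup\phi$.

Suppose that $|y|\le C_*$ on $(-\infty,t)$. Then $b=1+O(\epsilon)$ on $[0,t)$. As $\mu\ge\epsilon^2$, the cohorts $\xi<t$ never contain more than $4\nu$ trees in total. Hence $Y\le\hat N$ and $1\le1/g(Y)\le1+O(\epsilon^2)$ for all $\xi\le t$ and all times $t'\ge\xi_+$. For these cohorts
$$X(\xi,t')=(t'-\xi)(1+O(\epsilon^2)),\qquad\text{and}\qquad bS\le(1+O(\epsilon))\,\ell(X)\ \text{ if }\xi<t.$$
With (\ref{wt}), this gives
$$Y/\bar N\le1+O(\epsilon)-\min\{1,(X-\omega)_+/s\}.$$
So there is a constant $C$ such that the term with $\phi$ in $1/g(Y)$ vanishes once $X\ge\omega+C\epsilon$.

Now $S=\exp(-\int_{\xi_-}^X\mu/g\,dx)$, and in both classes $m^{-1}\int_\omega^{\omega+C\epsilon}\mu=O(\epsilon^{1/2})$. Therefore
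\begin{equation}\label{surv}
bS=\ell(X)(1+\epsilon y(\xi))\exp O\big(\epsilon^{3/2}(1+X)\big)\qquad\text{if }X\ge\omega,\ \ \xi<t,\ \ \xi\notin(-\omega,0).
\end{equation}
For $\xi\in(-\omega,0)$ there is an extra factor $1+O(\epsilon)$. It changes the integrals below by $O(\epsilon\omega)=O(\epsilon^{3/2})$.

Consider the cohort $\xi=t$ while its size is at most $\omega$. By (\ref{wt}) and (\ref{surv}), its value of $Y/\bar N$ equals, up to $O(\epsilon^{3/2})$, the integral of $(1+\epsilon y)/s$ over an interval in $(-\infty,t)$. This interval has length $s+O(\epsilon^2)$, and its ends are within $O(\omega+\epsilon^2)$ of $t-s$ and $t$. Thus
$$Y/\bar N=1+\epsilon(A*y)(t)+O(\epsilon^{3/2}).$$
This applies in particular to $N(t)=Y(t,t)$, and it gives $\Theta(t)=\phi((A*y)(t))+O(\epsilon^{1/2})$. Likewise, (\ref{bl}) and (\ref{surv}) give
$$b(t)=1+\epsilon\phi(0)+\epsilon(k*y)(t)+O(\epsilon^{3/2}).$$
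Both expressions in (\ref{red}) are therefore $O(\epsilon^{1/2})$, and it suffices to take $\epsilon$ small.

\emph{The equilibrium.} A stationary solution with flux $j=gu$ satisfies
$$E'=-\kappa j/g(E),\qquad j'=-\mu j/g(E),\qquad \kappa j=\nu E\ \text{ on }[2,\infty).$$
It is determined by $e=E(2)$. Backwards in $x$ the system is cooperative, so the solutions defined on all of $\R_+$ form an increasing family indexed by an interval $0<e<e_1\le\infty$. After integration by parts, the boundary condition becomes
$$1=\frac1\nu\int_2^\infty\beta'(x)\exp\Big(-\int_0^x\frac{\mu}{g(E)}\,dx'\Big)dx .$$
The right side is continuous and strictly decreasing in $e$, and tends to $e^{\epsilon\phi(0)}>1$ as $e\to0$. It tends to $0$ as $e\to e_1$, because $\int_0^2\mu/g(E)=\ln(j(0)/j(2))\to\infty$. Indeed, if $e_1=\infty$ then $g(E)\to0$ on $[0,2]$, and if $e_1<\infty$ then $j(0)\to\infty$ while $j(2)$ stays bounded. Hence there is exactly one positive equilibrium.
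\end{proof}

Let $\mathcal W=\mathbb CI+L^1(\R_+)$ be the convolution algebra whose unit $I$ is the Dirac mass. Its norm is again written $|\cdot|_1$, and a hat denotes the Laplace transform. By the Paley--Wiener theorem \cite[Theorem 2.4.1]{GLS}, $I+f$ is invertible in $\mathcal W$ if and only if $1+\hat f(\lambda)\ne0$ for $\Re\lambda\ge0$.

\begin{lem}\label{L11}
Let $K$ be a real bounded measurable $1$-periodic function of zero mean, and let $\eta>0$. There are $Q\ge6$, $\Lambda\ge1$, $\gamma\in(0,\eta)$ and an admissible kernel $k$ with the following property. For $s=1-1/Q$ and $P=I+(Q-1)A$, the element $P-k$ is invertible in $\mathcal W$, and
$$\big|\Lambda^{-1}A*(P-k)^{-1}-\gamma e^{-\gamma t}K(t)\big|_1<\eta .$$
\end{lem}
\begin{proof}
For $\gamma\le1$ and $1$-periodic $f$ we have $|\gamma e^{-\gamma t}f|_1\le2\int_0^1|f|$. So we may assume that $K=\sum_{j\in\mathcal J}K_je^{2\pi ijt}$, where $\mathcal J=-\mathcal J$ is finite, $0\notin\mathcal J$ and $K_j\neq0$.

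We have $\hat P(\lambda)=1+Q(1-e^{-s\lambda})/\lambda$ and $\hat P(0)=Q$. Since $|\lambda+Q|>Q$ for $\Re\lambda\ge0$, $\lambda\ne0$, the element $P$ is invertible. Put $P_j=\hat P(2\pi ij)$ and $A_j=\hat A(2\pi ij)$. For $j\in\mathcal J$, Taylor's formula gives
\begin{equation}\label{res}
P_j=-\pi ij/Q+O(Q^{-2}),\qquad A_j=-1/Q+O(Q^{-2})\qquad\text{as }Q\to\infty .
\end{equation}

For $j\in\mathcal J$ choose $d_j$ with $d_j^3=\pi ijK_j$, $\Re d_j>0$ and $d_{-j}=\bar d_j$. Define $f_j\in L^1(\R_+)$ by
$$1-\hat f_j(\lambda)=\frac{(\lambda+1)(\lambda+\Lambda)^2}{(\lambda+\Lambda d_j)^3}.$$
Rescaling time by $\Lambda$ shows that $|f_j|_1$ is bounded for $\Lambda\ge1$. The inverse $I+r_j=(I-f_j)^{-1}$ exists, and
\begin{equation}\label{rj}
\frac{I+r_j}{\Lambda}=\Big(\frac I\Lambda+\big(d_j-\tfrac1\Lambda\big)e^{-t}\Big)*\big(I+(d_j-1)\Lambda e^{-\Lambda t}\big)^{*2}\ \longrightarrow\ d_j^3e^{-t}
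\end{equation}
in $\mathcal W$ as $\Lambda\to\infty$, because $\Lambda e^{-\Lambda t}$ is an approximate identity.

By (\ref{res}), for large $Q$ we have $\sum_{\mathcal J}|P_jf_j|_1\le1$ for all $\Lambda\ge1$. Choose a probability density $\rho\ge\sum_{\mathcal J}|P_jf_j|$ on $\R_+$ and put $f_0=\rho/Q$. Then $(I-f_0)^{-1}=I+r_0$ with $|r_0|_1\le1$.

For $f\in L^1(\R_+)$ write $f^{[j]}(t)=\gamma f(\gamma t)e^{2\pi ijt}$. This operation preserves norms and convolutions. As $\gamma\to0$, we have in $\mathcal W$
$$W*f^{[j]}-\hat W(2\pi ij)f^{[j]}\to0\quad(W\in\mathcal W),\qquad f^{[j]}*\tilde f^{[l]}\to0\quad(j\ne l).$$
The first limit follows from the continuity of translations in $L^1$. The second follows from the Riemann--Lebesgue lemma and dominated convergence.

From now on $j$ runs over $\mathcal J\cup\{0\}$. The function $k_\gamma=\sum P_jf_j^{[j]}$ is real and non-negative by the choice of $\rho$. As $\gamma\to0$, we have $\int_0^\infty k_\gamma\to1$ and $\int_0^2k_\gamma\to0$. So there are admissible kernels $k$ with $|k-k_\gamma|_1\to0$, and
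$$P-k=P*\prod_j\big(I-f_j^{[j]}\big)+o(1),$$
where the product is a convolution. The inverse of the main term is bounded uniformly in $\gamma$ and equals $P^{-1}*(I+\sum r_j^{[j]})+o(1)$. Hence $P-k$ is invertible for small $\gamma$, and
$$\frac{A*(P-k)^{-1}}\Lambda=\frac{A*P^{-1}}\Lambda+\sum_j\frac{A_j}{P_j}\,\frac{r_j^{[j]}}\Lambda+o(1).$$
Take first $Q$ large, then $\Lambda$ large, and then $\gamma$ small. By (\ref{res}) and (\ref{rj}), the right side is as close as we wish to $\sum_{\mathcal J}K_j(e^{-t})^{[j]}=\gamma e^{-\gamma t}K(t)$.
\end{proof}

Let $\mathcal P$ be the set of measurable functions $\R/\mathbb Z\to[0,1]$ with the uniform metric, and let $\circledast$ denote convolution on the circle. Put
$$\psi(v)=\min\{1,(4v-2)_+\},\qquad\tau_l=\tau(1-\tau)^{l-1}\quad(l\ge1).$$

\begin{lem}\label{L12}
Let $F$ be as in Theorem \ref{T3} and let $\Delta_1>0$. There are a bounded measurable $1$-periodic $K$ of zero mean, a number $\eta>0$, a continuous family $\bar w_z\in\mathcal P$, $z\in\mathbb B$, and a Lipschitz translation-invariant map $\mathcal Z:\mathcal P\to\R^d$ with the following property. Suppose that $0<\tau\le\eta$ and that $w_n\in\mathcal P$ satisfy
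\begin{equation}\label{rec}
w_n=\bar w_z\quad(n<0),\qquad w_n=\psi\Big(K\circledast\sum_{l\ge1}\tau_lw_{n-l}+e_n\Big),\quad|e_n|\le\eta\quad(n\ge0).
\end{equation}
Then each $w_n$ takes both values $0$ and $1$, and there are $z_n\in\mathbb B$ with $z_0=z$ and
\begin{equation}\label{Eu}
|z_{n+1}-z_n-\tau F(z_n)|\le\tau\Delta_1,\qquad|\mathcal Z(w_n)-z_n|\le\Delta_1\qquad(n\ge0).
\end{equation}
\end{lem}
\begin{proof}
Each $w_n$ will consist of one large pulse, which reproduces itself and fixes an origin on the circle, and many small pulses, whose masses carry $z_n$. After decreasing $\Delta_1$, we may assume that $z+\tau(F(z)+e)\in\mathbb B$ whenever $z\in\mathbb B$ and $|e|,\tau\le\Delta_1$.

\emph{The construction.} The positive parts of affine functions span a dense subspace of $C(\mathbb B)$ \cite{LLPS}, and each coordinate $v$ equals $v_+-(-v)_+$. So there are affine functions $\lambda_j(z)=\alpha_j\cdot z+c_j$ with $|\alpha_j|+|c_j|\le1$, vectors $q_j\in\R^d$, $1\le j\le J$, and a set of indices $\mathcal I$ such that, on $\mathbb B$,
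\begin{equation}\label{net}
\sum_{j\in\mathcal I}q_j\lambda_j(z)_+=z,\qquad\Big|\sum_{j\notin\mathcal I}q_j\lambda_j(z)_+-F(z)\Big|\le\Delta_1/2 .
\end{equation}
Let $C_0=\sum|q_j|$, and fix $h>0$ small in terms of $C_0$ and $\Delta_1$. By splitting each term into many equal terms we achieve $|q_j|\le h^2$ without changing $C_0$. Then choose $\delta>0$ small in terms of $h$ and $J$, and finally $\eta\le h\delta$ small. All implied constants in this proof are absolute.

Put $U(x)=\psi(2-2|x|)$. This function equals $1$ for $|x|\le5/8$, vanishes for $|x|\ge3/4$ and has integral $11/8$. The Lipschitz function $G=\frac8{11}\mathbf 1_{[-3/4-h,\,3/4+h]}*U$ equals $1$ for $|x|\le h$, is less than $1$ elsewhere, and is non-increasing in $|x|$.

Let $p_0=0$ and $p_j=10\cdot3^j$ for $1\le j\le J$. The differences $p_j-p_i$, $i\ne j$, are distinct non-zero multiples of $30$. We work on a circle of length $\Omega\ge4p_J+40$; replacing $K(x)$ by $\Omega K(\Omega x)$ brings us back to length $1$. For $i,j\ge1$, $i\ne j$, define
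\begin{align*}
K(x)&=1\ \text{ for }|x|\le1,\qquad K(x)=-1\ \text{ for }1<|x|\le4,\\
K(p_j+x)&=\tfrac8{11}\big(\tfrac12+\delta c_j\big)\ \text{ for }|x|\le\tfrac34+h,\\
K(p_j-p_i+x)&=\alpha_j\cdot q_i/(8h)\ \text{ for }|x|\le4 .
\end{align*}
Let $K=0$ elsewhere in $[-\Omega/4,\Omega/4]$. On the other half of the circle let $K$ be the constant that gives zero mean. For large $\Omega$ this constant is at most $1/8$ in modulus, and so are the values in the third line.

We call $w$ a \emph{pattern with centre} $\sigma\in\R$ if $v=w(\sigma+\cdot)$ has the following properties:
\begin{itemize}
\item $v$ vanishes outside the intervals $[p_j-1,p_j+1]$, $0\le j\le J$;
\item $v=1$ on $[-\frac12,\frac12]$, $\ |v-U|\le72\eta$ on $[-1,1]$, and $\int_{-1}^0v=\int_0^1v$;
\item $a_j(w):=(8h\delta)^{-1}\int_{p_j-1}^{p_j+1}v\le2$ for $j\ge1$.
\end{itemize}
For such $v$ we have $|K\circledast v|\le2$, and
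\begin{equation}\label{resp}
\begin{aligned}
&(K\circledast v)(x)\ge1\ \text{ for }|x|\le\tfrac12,\qquad(K\circledast v)(x)=2-2|x|\ \text{ for }\tfrac12\le|x|\le\tfrac32,\\
&(K\circledast v)(p_j+x)=\big(\tfrac12+\delta c_j\big)G(x)+\delta\,\alpha_j\cdot\sum_iq_ia_i(w)+O(h\delta)\ \text{ for }|x|\le3,\ j\ge1,\\
&(K\circledast v)(x)\le\tfrac14\ \text{ if }|x|\ge1\text{ and }|x-p_j|\ge2\text{ for all }j\ge1 .
\end{aligned}
\end{equation}
Indeed, $(K\circledast v)(x)=2\int_{x-1}^0v$ for $0\le x\le3/2$, and symmetrically for negative $x$. This gives the first line. In the second line, the action of the $j$th small pulse on itself, the term $i=j$ of the sum, and the effect of $v-U$ on $[-1,1]$ are all $O(h\delta)$. In the third line, the central part of $K$ acting on the large pulse is non-positive. The rest of $K$ acting on that pulse gives at most $3/16$, and the small pulses give at most $16h\delta J\le1/16$.

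Finally, put
$$\bar w_z=U+4\delta\sum_{j\in\mathcal I}\lambda_j(z)_+\mathbf 1_{[p_j-h,\,p_j+h]},\qquad
\mathcal Z(w)=\frac1{11h\delta}\sum_{j\in\mathcal I}q_j\iint_{|x-x'-p_j|\le2}w(x)w(x')\,dx\,dx'.$$
Then $\bar w_z$ is a pattern with centre $0$ and $\sum_j q_ja_j(\bar w_z)=z$. For every pattern,
\begin{equation}\label{read}
\mathcal Z(w)=(1+O(\eta))\sum_{j\in\mathcal I}q_ja_j(w).
\end{equation}

\emph{The induction.} We show that each $w_n$ is a pattern with a centre $\sigma_n$ such that $|\sigma_n-\bar\sigma_n|\le8\eta$, and that $z_n\in\mathbb B$, where
$$\bar\sigma_n=\sum_{l\ge1}\tau_l\sigma_{n-l},\qquad z_n=\sum_{l\ge1}\tau_l\sum_jq_ja_j(w_{n-l}).$$
For $n<0$ this holds with $\sigma_n=0$, and $z_0=z$. Let $n\ge0$, and suppose that the claim holds for smaller indices and that $z_n\in\mathbb B$.

Since $\bar\sigma_{i+1}-\bar\sigma_i=\tau(\sigma_i-\bar\sigma_i)$, the numbers $s_l=\sigma_{n-l}-\bar\sigma_n$ satisfy $|s_l|\le8\eta(1+\tau l)$. Thus $\sum\tau_ls_l=0$ and $\sum\tau_ls_l^2=O(\eta^2)$. In particular, the indices with $|s_l|>0.01$ contribute only $O(\eta^2)$ to $\sum\tau_l(1+|s_l|)$.

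Let $f(x)$ be the argument of $\psi$ in (\ref{rec}) at the point $\bar\sigma_n+x$. We average (\ref{resp}) with the weights $\tau_l$, using that $2-2|x|$ is affine on each side of $0$ and that $G$ is Lipschitz. This gives
\begin{align*}
&f(x)>\tfrac34\ \text{ for }|x|\le0.6,\qquad|f(x)-(2-2|x|)|\le2\eta\ \text{ for }0.6\le|x|\le1.4,\\
&f(p_j+x)=\big(\tfrac12+\delta c_j\big)G(x)+\delta\,\alpha_j\cdot z_n+O(h\delta)\ \text{ for }|x|\le2.5,\ j\ge1,
\end{align*}
and $f<1/2$ elsewhere.

On $[-1.4,1.4]$, therefore, $\psi(f)$ is within $8\eta$ of $U$, equals $1$ for $|x|\le0.6$ and vanishes for $|x|\ge0.8$. Its median is within $8\eta$ of $0$; we denote it by $\sigma_n-\bar\sigma_n$. Since $U$ is $8$-Lipschitz, the distance to $U$ after recentring is at most $72\eta$.

Near $p_j$ we have $\psi(f(p_j+x))=4\delta(\lambda_j(z_n)_++O(h))$ for $|x|\le h$. This function is $O(\delta)$ for $|x|\le h+h^2$. It vanishes for $h+h^2\le|x|\le2.5$, since $G(h+h^2)<1$ and $\delta$ is small. Hence $w_n$ is a pattern with centre $\sigma_n$, and
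$$a_j(w_n)=\lambda_j(z_n)_++O(h).$$
Now $z_{n+1}=z_n+\tau\big(\sum_jq_ja_j(w_n)-z_n\big)$. By (\ref{net}) and (\ref{read}), both inequalities (\ref{Eu}) hold if $C_0h$ is small enough. In particular $z_{n+1}\in\mathbb B$, which closes the induction.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T3}.}
Fix a small $\Delta_1$ and take $K,\eta,\bar w_z,\mathcal Z$ from Lemma \ref{L12}. Let $\eta'$ be much smaller than $\eta$ and $\Delta_1$. The implied constants below depend only on $K$ and $\mathcal Z$. Mollify $\psi$ to obtain a smooth $\tilde\psi$ with $0\le\tilde\psi'\le4$ and $\psi(v-\eta')\le\tilde\psi(v)\le\psi(v+\eta')$.

Apply Lemma \ref{L11} with tolerance $\eta'$, and put $C_*=|(P-k)^{-1}|_1+1$. Since $Q\ge6$, there is $\phi$ as in Lemma \ref{L10} with
$$\phi(v)-\phi(0)=(Q-1)v-\tilde\psi(v)/\Lambda\qquad\text{for }|v|\le C_* .$$
Take the model given by Lemma \ref{L10} with tolerance $\eta'/C_*$. Define
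$$y_z=\Lambda^{-1}(P-k)^{-1}*\bar w_z,\qquad u^z(x)=\ell(x)(1+\epsilon y_z(-x)),$$
and let $\mathcal U$ be the union of the open balls in $\X$ of radius $\varrho$ centred at the points $u^z$.

Let $u_0$ belong to the ball centred at $u^z$, and let $y$ be the extension of $y_z|_{(-\infty,0)}$ given by Lemma \ref{L10}. Put $w=\bar w_z$ for $t<0$ and $w=\tilde\psi(A*y)$ for $t\ge0$. If $|y|\le C_*$ on $(-\infty,t)$, then (\ref{red}) gives
$$|(P-k)*y-w/\Lambda|\le\eta'/C_*\qquad\text{on }(-\infty,t].$$
Convolving with $(P-k)^{-1}$, we get $|y(t)|\le C_*-1+\eta'<C_*$. By continuity, these estimates hold for all $t\ge0$. Lemma \ref{L11} now yields
$$(A*y)(t)=\int_0^\infty\gamma e^{-\gamma t'}K(t')w(t-t')\,dt'+O(\eta').$$

Put $\tau=1-e^{-\gamma}$, and let $w_n\in\mathcal P$ be the restriction of $w$ to $[n,n+1)$. For $t\in[n,n+1)$, the values of $w$ on $[n,t]$ contribute $O(\gamma)$ to the integral. Also $\gamma e^{-\gamma t'}=\tau_l(1+O(\gamma))$ when $|t'-l|\le1$. So (\ref{rec}) holds with $e_n=O(\eta')$, and Lemma \ref{L12} applies.

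Each $w_n$ takes the values $0$ and $1$, so the oscillation of $A*y$ on every interval $[n,n+1)$, $n\ge0$, is at least $1/4$. By (\ref{red}), $N$ is bounded and has no limit.

Identify $[0,1)$ with the circle. For $f\in C[0,1]$, let $Z(f)$ be the point of $\mathbb B$ nearest to
$$\mathcal Z\Big(\tilde\psi\Big(\frac{f-\bar N}{\epsilon\bar N}\Big)\Big).$$
This map is Lipschitz. From (\ref{rec}) we get $|w_{n+1}-w_n|=O(\eta')$ for $n\ge0$. So, for $t\in[n,n+1)$, the segment $w(t+\cdot)$ is within $O(\eta')$ of a translate of $w_n$. With (\ref{red}) and (\ref{Eu}), this gives $|\zeta(t)-z_n|\le2\Delta_1$.

Finally, (\ref{Eu}) is Euler's scheme for $F$ with step $\tau\le\Delta_1$ and error $\Delta_1$. By the discrete Gronwall inequality, $|z_{n+l}-\Phi^{\tau l}z_n|\le C\Delta_1$ for all $n\ge0$ and $\tau l\le1+1/\Delta$, where $C$ depends only on $F$ and $\Delta$. The theorem follows if $\Delta_1$ is small enough. \qed

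\medskip
\noindent{\bf Proof of Corollary \ref{C4}.}
Consider on $\mathbb C\times\R^2$ the system
$$\mathsf c'=(2\pi i+1-|\mathsf c|^2)\mathsf c,\qquad\mathsf p'=\lambda(\Re\mathsf c)_-(\mathsf q-\mathsf p),\qquad\mathsf q'=\lambda(\Re\mathsf c)_+(\cos3\pi\mathsf p-\mathsf q).$$
The set $\Gamma=\{|\mathsf c|=1,\ |\mathsf p|\le1,\ |\mathsf q|\le1\}$ is positively invariant and asymptotically stable. While $\Re\mathsf c>0$, the variable $\mathsf p$ is frozen and $\mathsf q$ relaxes to $\cos3\pi\mathsf p$. While $\Re\mathsf c<0$, the variable $\mathsf q$ is frozen and $\mathsf p$ relaxes to $\mathsf q$. We can therefore fix $\lambda$ so large that every orbit starting in $\Gamma$ with $|\arg\mathsf c|\le\pi/4$ has $|\mathsf p-\cos3\pi\mathsf p(0)|\le1/20$ throughout its next passage through $\Re\mathsf c>0$.

Modify the field far from $\Gamma$ so that it points inwards on a large sphere, and apply Theorem \ref{T3} after rescaling the ball. Take the solutions starting at $u^z$ with $z=(1,a,0)$, $|a|\le1$, and write $\zeta=(\mathsf c,\mathsf p,\mathsf q)$. Below, $o(1)$ refers to $\Delta\to0$ and is uniform in $t$ and $a$.

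The curve $\zeta$ stays within $o(1)$ of $\Gamma$, and $\vartheta(t+\theta/\tau)-\vartheta(t)=2\pi\theta+o(1)$ for $0\le\theta\le2$. On the set $T_n=\{t\ge0:|\vartheta(t)-2\pi n|<\pi/5\}$, the oscillation of $\mathsf p$ is $o(1)$. Let $\mathsf p_n(a)$ be the mean of $\mathsf p$ with the weight $(\pi/5-|\vartheta(t)-2\pi n|)_+$. By Proposition \ref{P1} it is continuous in $a$, and for small $\Delta$
$$|\mathsf p_0(a)-a|\le\tfrac1{10},\qquad|\mathsf p_{n+1}(a)-\cos3\pi\mathsf p_n(a)|\le\tfrac1{10}.$$

Put $I_{\pm1}=\pm[1/3,2/3]$. The range of $\mathsf p_0$ contains both intervals. If $\mathsf p_n$ maps a compact interval of parameters onto $I_1$ or $I_{-1}$, then the image of that interval under $\mathsf p_{n+1}$ contains $[-0.9,0.9]$. Hence some compact subinterval is mapped by $\mathsf p_{n+1}$ onto $I_{\sigma_{n+1}}$. These nested intervals have a common point $a$. For the corresponding solution, $\sigma_n\mathsf p\ge1/4$ on $T_n$ for every $n\ge1$. \qed

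\section{Conclusion}

The global stability found by Herrera and Trofimchuk does not depend on the special form (\ref{B}). It holds for all rates satisfying {\bf(H)} and {\bf(M)}, because the tails $E$ obey a maximum principle and the stationary profiles are sublinear in the population size.

Hierarchy by itself, however, does not stabilize a forest. One change of monotonicity in the death rate, or crowns that increase with size, allows dynamics of any dimension. This happens even though competition acts only on growth and the positive equilibrium is unique.

The coefficients in Theorem \ref{T3} involve widely separated scales, and the oscillations have small relative amplitude. The theorem thus shows what qualitative assumptions cannot guarantee; it makes no claim about measured forests. Two intermediate cases remain open: non-decreasing mortality, and allometric crowns $\kappa(x)=(1+x)^p$.

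\section{Appendix}

\noindent{\bf Proof of Proposition \ref{P1}.}
Fix $T>0$ and $\rho\ge\|u_0\|$, and put $C_1=L(1+\bar gT)$. Consider the triples $(X,S,b)$ such that $X,S$ are continuous on $\{\xi\le t,\ 0\le t\le T\}$, $b$ is continuous on $[0,T]$, and
$$0\le X-\xi_-\le\bar gT,\qquad0\le S\le1,\qquad0\le b(t)\le C_1\rho e^{C_1t}.$$
Define $Y$ by (\ref{C}). The right sides of the other three equations in (\ref{C}) map this set into itself. By Gronwall's inequality, every solution belongs to it.

For two triples, let $d_1(t)$ be the uniform distance between their components $(X,S)$ at time $t$, and let $d_2(t)$ be the distance between their values of $b$. By {\bf(H)}, the corresponding distances between their images are at most
$$C\int_0^t(d_1+d_2)\,dt'\qquad\text{and}\qquad C\Big(d_1(t)+\int_0^td_2\,dt'\Big).$$
For large $\lambda$ the map is therefore a contraction in the complete metric $\sup_te^{-\lambda t}(d_1+\lambda^{-1/2}d_2)$. It is also Lipschitz in $u_0$. This gives existence, uniqueness and continuous dependence on $[0,T]$, for every $T$.

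Let $\xi_1<\xi_2\le T$, and write $X_i,Y_i$ for the corresponding cohorts. Since $g$ has a positive minimum on compact sets, at time $(\xi_2)_+$ we have $X_1-X_2\ge c_T(\xi_2-\xi_1)$ for some $c_T>0$. Since $Y_1\le Y_2$,
$$\partial_t(X_1-X_2)\ge g(X_1,Y_2)-g(X_2,Y_2)\ge-L|X_1-X_2| .$$
Hence $X_1-X_2\ge c_Te^{-LT}(\xi_2-\xi_1)$ up to time $T$. So $X(\cdot,t)$ is a decreasing homeomorphism of $(-\infty,t]$ onto $\R_+$ with Lipschitz inverse.

It follows that the image of $bS\,d\xi$ has a density $u(\cdot,t)$, and that $E(X,t)=Y$. The bound $X\le\xi_-+\bar gT$ gives $u(\cdot,t)\in\X$. Finally, for $f\in C_c^1(\R_+)$, differentiation of $\int fu\,dx=\int_{-\infty}^tf(X)\,bS\,d\xi$ gives
$$\frac d{dt}\int_0^\infty fu\,dx=f(0)b(t)+\int_0^\infty(gf'-\mu f)u\,dx,$$
which is the weak form of (\ref{PDE}). \qed

\end{document}
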